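# Few interventional and many observational data: dimension-free estimation of Gaussian causal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Observational data are often cheap, while interventional data are scarce. We determine how many of each are needed to estimate the causal effects in a Gaussian model on $p$ variables with an unknown directed acyclic graph (DAG). The only assumption on the model is a well-conditioned covariance matrix; we require neither sparsity nor faithfulness. With $n$ observational and $m$ interventional data points, each of the latter having its own random target, the minimax risk is of order $\min\{1,\ p/(n+m)+1/m\}$. No adaptive design with bounded intervention variance does better. Thus, given enough observational data, the number of interventional data points needed for a prescribed accuracy does not depend on the dimension. Without observational data it grows linearly in $p$. We also give a polynomial-time estimator for which a number polylogarithmic in $p$ suffices.

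**Keywords:** Causal inference; Interventions; Minimax rate; Maximum likelihood estimation; Metric entropy; Semidefinite programming

## 1 Introduction

Observational data do not determine a Gaussian causal model. Under faithfulness they determine its Markov equivalence class. Without such an assumption they determine only the covariance matrix, which every ordering of the variables fits equally well. Interventions resolve the ambiguity, but they are usually the expensive part of a study.

Hauser and Bühlmann (2015) introduced a joint likelihood for both kinds of data. They argued that one or a few data points per intervention should be enough, because all interventional distributions share the same parameters. Their consistency theorem concerns a different regime: the dimension is fixed, the distributions are faithful, and the sample size of every target tends to infinity. This leaves open how much interventional data a large system needs, and how much of it can be replaced by observational data.

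We answer both questions up to constant factors. The loss is the squared error in predicting the mean response of the whole system to an intervention at one variable, averaged over the $p$ variables. For $n$ observational and $m$ interventional data points, the minimax risk is of order

$$\min\Big\{1,\ \frac{p}{n+m}+\frac1m\Big\}.\tag{1}$$

Accuracy $\epsilon$ therefore requires of order $p/\epsilon$ data points in total, but only of order $1/\epsilon$ of them have to be interventional. The DAG may be complete, its edges may be arbitrarily weak, and its paths may cancel. The reason is geometric: the $p!$ causal models with a given covariance matrix form a set of doubling dimension $O(p)$, and each interventional data point supplies $p$ numbers.

The optimal estimator searches over orderings. We show that this search can be avoided. A short sequence of semidefinite programs is consistent as soon as $n/p\to\infty$ and $m/\log^6p\to\infty$.

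#### Relation to other work

Much of the theory of interventions counts experiments and treats each interventional distribution as known. In the worst case, about $\log_2p$ experiments are needed to identify a DAG exactly (Eberhardt et al., 2005; see also Hauser and Bühlmann, 2012). We count individual data points, and we estimate effects to a given accuracy. Elahi et al. (2024) also count data points, but start from a known Markov equivalence class. Observational theory in high dimensions typically rests on sparsity together with strong faithfulness or related conditions (van de Geer and Bühlmann, 2013), and strong faithfulness is restrictive (Uhler et al., 2013).

The closest rates are those of Hütter and Rigollet (2019). They allow cycles, assume unit error variances and in-degree at most $d$, and obtain a risk of order $d/m$ in our normalization, up to logarithmic factors. The trade-off between the two kinds of data has been studied for two variables by Acharya et al. (2023) in the discrete case and by Lungu et al. (2026) in the Gaussian case. We know of no earlier result showing that a bounded, or even polylogarithmic, number of interventional data points suffices for dense DAGs.

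Several ideas in the proofs come from earlier work. Mao et al. (2018) showed that permutations under Kendall's distance have doubling dimension of order $p$. Our Lemma 7 extends their upper bound to arbitrary weights, using random sampling in the manner of Dudley (1978) and Haussler (1995). The analysis of maximum likelihood through affinities follows Barron and Cover (1991) and Zhang (2006). Interventional precision matrices are also compared by Hütter and Rigollet (2019), and randomized variables serve as instruments in Hyttinen et al. (2012). The convex relaxation of orderings goes back to the triangular truncation bound of Kwapień and Pełczyński (1970), and a version of it was used for online ranking by Hazan et al. (2012).

## 2 Observational and interventional data

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm and $\circ$ for the entrywise product.

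### 2.1 A Gaussian model

Let $p\ge2$. The observational distribution is given by

$$X=BX+\varepsilon,\qquad \varepsilon\sim\mathcal N_p\big(0,\operatorname{diag}(\sigma_1^2,\dots,\sigma_p^2)\big),$$

where the edges $k\to j$ with $B_{jk}\ne0$ form a DAG. We put

$$\theta=(B,\sigma^2),\qquad A=(I-B)^{-1},\qquad \Sigma=\operatorname{Cov}(X)=A\operatorname{diag}(\sigma^2)A^{\mathsf T}.$$

An intervention $\operatorname{do}(X_T=u_T)$ at a target $T\subseteq\{1,\dots,p\}$ replaces the equation for each $j\in T$ by $X_j=u_j$. Column $k$ of $A$ is the mean of $X$ under $\operatorname{do}(X_k=1)$, so $A$ contains all total causal effects. Our loss is $p^{-1}\|\hat A-A\|_F^2$. It is summed over the $p$ responses and averaged over the $p$ interventions.

Fix a known $\kappa>1$, and let $\mathcal S$ be the set of symmetric matrices with eigenvalues in $[1/\kappa,\kappa]$. We use two assumptions.

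**(A1)** The covariance matrix $\Sigma$ lies in $\mathcal S$. We write $\Theta$ for the set of all such models, on all DAGs.

**(A2)** We have $n$ observational data points and $m\ge1$ interventional data points $(T^{(t)},X^{(t)})$, all independent. Each target contains each vertex independently with a fixed probability $q\in(0,(24\kappa)^{-4}]$. The intervention values are independent standard normal variables.

Assumption (A1) involves the observational distribution only. Under (A2) and for large $p$, each target is typically used just once. Throughout, $c$ and $C$ denote positive constants that depend only on $\kappa$ and $q$. We have not optimized them, nor the bound on $q$.

Up to a term free of $\theta$, the log-likelihood of the interventional data is

$$\ell(\theta)=-\sum_{t=1}^m\sum_{j\notin T^{(t)}}\Big\{\log\sigma_j+\frac{\big(X^{(t)}_j-(BX^{(t)})_j\big)^2}{2\sigma_j^2}\Big\}.$$

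### 2.2 Estimation when the ordering is given

Let $\pi$ be an ordering of the vertices and $S\in\mathcal S$. Regressing each variable on its predecessors gives the unique model $\theta_\pi(S)$ that respects $\pi$ and has covariance $S$. We denote its matrix of total effects by $A_\pi(S)$.

Let $\hat\Sigma$ be any estimator with values in $\mathcal S$ that uses the observational data only, and put

$$\mathcal R_{\rm obs}=p^{-1}\,\mathbb E\|\hat\Sigma-\Sigma\|_F^2 .$$

The default choice is the empirical covariance matrix with its eigenvalues clipped to $[1/\kappa,\kappa]$. Clipping is the Frobenius projection onto the convex set $\mathcal S$, so this choice gives

$$\mathcal R_{\rm obs}\le\frac{(\operatorname{tr}\Sigma)^2+\|\Sigma\|_F^2}{pn}\le\frac{2\kappa^2p}{n}.\tag{2}$$

The candidates $\theta_\pi(\hat\Sigma)$ all have the same observational likelihood. The interventional data have to choose among them.

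## 3 Estimation when the ordering is unknown

### 3.1 The size of the set of observationally equivalent models

Let $\mathcal A(S)=\{A_\pi(S):\pi\text{ an ordering}\}$. Call a set of matrices *$\delta$-separated* if all Frobenius distances between its distinct elements exceed $\delta$.

**Theorem 1.** *Let $S\in\mathcal S$, $\delta>0$ and $R\ge1$. A $\delta$-separated subset of $\mathcal A(S)$ has at most $(2R)^{Cp}$ elements in any Frobenius ball of radius $R\delta$. The constant depends only on $\kappa$.*

The set $\mathcal A(S)$ can have $p!$ elements, and each is a nonlinear function of $S$ with up to $p(p-1)/2$ non-zero off-diagonal entries. At every scale it is nevertheless no larger than a ball in $O(p)$ dimensions.

### 3.2 Maximum likelihood and the minimax rate

Choose a maximal $\delta$-separated subset $\mathcal N_\delta$ of $\mathcal A(\hat\Sigma)$ without looking at the interventional data. We identify each element $A_\pi(\hat\Sigma)$ with the model $\theta_\pi(\hat\Sigma)$. The estimator is

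$$\hat\theta=\operatorname*{arg\,max}_{\theta'\in\mathcal N_\delta}\ \ell(\theta'),\qquad\delta^2=p/m.\tag{3}$$

**Theorem 2.** *Assume (A1) and (A2). The estimator (3) satisfies*

$$p^{-1}\,\mathbb E\big[\|\hat A-A\|_F^2+\|\hat B-B\|_F^2\big]\le C\Big(\mathcal R_{\rm obs}+\frac1m\Big).$$

Estimating the causal model thus costs no more than estimating its covariance matrix, apart from a term $1/m$. Any structure that helps covariance estimation, such as a sparse inverse, can be exploited through $\hat\Sigma$. Over the whole class $\Theta$ the rate is as follows.

**Theorem 3.** *Assume (A2). For all $p\ge2$, $n\ge0$ and $m\ge1$,*

$$c\min\Big\{1,\frac p{n+m}+\frac1m\Big\}\le\inf_{\hat A}\sup_{\theta\in\Theta}\ p^{-1}\mathbb E\|\hat A-A\|_F^2\le C\min\Big\{1,\frac p{n+m}+\frac1m\Big\}.$$

*The lower bound also holds for every design that chooses the targets $T$ and values $u_T$ sequentially, possibly at random, subject to $\mathbb E(u_j^2\mid\text{earlier data},T)\le1$ for $j\in T$.*

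**Remark 1.** If (3) is maximized over all $p!$ orderings, Theorem 2 holds with $(\log p)/m$ in place of $1/m$.

**Remark 2.** Suppose that all edge weights have absolute value at least $\beta$. Keeping the entries of $\hat B$ with absolute value above $\beta/2$ gives a DAG. Every missing, extra or reversed edge contributes at least $\beta^2/4$ to $\|\hat B-B\|_F^2$. The expected structural Hamming distance to the true DAG is therefore at most $Cp(\mathcal R_{\rm obs}+1/m)/\beta^2$.

The average over interventions in the loss cannot be replaced by a maximum.

**Example 1.** Let $a=1-1/\kappa$, let $w=(0,1,\dots,1)^{\mathsf T}/\sqrt{p-1}$, and let $\Sigma^{-1}=I+a(e_1w^{\mathsf T}+we_1^{\mathsf T})$. Under (A2), even with $\Sigma$ known, estimating the first column of $A$ within Euclidean distance $a/4$, with probability at least $1/2$ for every ordering, requires $m\ge cp$ when $p$ is large. The argument is in Section 5.5.

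The same gain occurs with single-vertex interventions, the design used in knock-out screens. Suppose that for each $k$ we have $s\ge1$ independent data points under $\operatorname{do}(X_k=\mu)$, where $\mu\neq0$. Let $G$ be the matrix whose $k$th column is their average divided by $\mu$. It is unbiased for $A$, but its risk is at least $(p-1)/(\kappa s\mu^2)$.

**Theorem 4.** *Assume (A1) and this single-vertex design. Let $\hat A$ be the element of $\mathcal N_\delta$ closest to $G$ in Frobenius norm, where $\delta^2=p/(s\mu^2)$. Then*

$$p^{-1}\mathbb E\|\hat A-A\|_F^2\le C\Big(\mathcal R_{\rm obs}+\frac1{s\mu^2}\Big).$$

Enough observational data therefore reduce the required number of replicates per target by a factor of order $p$.

### 3.3 Computation

The definition (3) involves all orderings. We now replace them by a convex set. Let $M_\pi$ be the matrix whose $(j,k)$ entry is $1$ if $k$ precedes $j$ in $\pi$, and $0$ otherwise. Put $h=\lceil\log_2p\rceil$ and

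$$\mathcal M=\big\{M:\ M_{jk}=\langle u_j,v_k\rangle\text{ for some vectors with }|u_j|^2\le h,\ |v_k|^2\le h\big\}.$$

This is the set of off-diagonal blocks of positive semidefinite $2p\times2p$ matrices with diagonal entries at most $h$. It contains every $M_\pi$ (Section 5.6).

Define the instruments $Z^{(t)}_j=X^{(t)}_j\,1\{j\in T^{(t)}\}$. Split the interventional data into $J=\lceil\kappa^2\log(2m)\rceil$ disjoint batches of size $b=\lfloor m/J\rfloor$. Start from $\hat A_0=I$. For $i=0,\dots,J-1$, do the following with a new batch.

1. Compute
$$Y=\big(I-\kappa^{-1}\hat\Sigma^{-1}\big)\hat A_i,\qquad G=\big((1-q)I+q\hat A_i\big)\,\frac1{qb}\sum_{t\in\text{batch}}X^{(t)}Z^{(t)\mathsf T}.$$
2. Find $\hat M\in\mathcal M$ minimizing $\|I+M\circ Y-G\|_F^2$, up to an additive error $p/m$.
3. Obtain $\hat A_{i+1}$ from $I+\hat M\circ Y$ by clipping its singular values at $\kappa$.

Step 2 is a convex quadratic problem over a bounded, strictly feasible semidefinite region. The procedure thus runs in time polynomial in $p$ and $m$.

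**Theorem 5.** *Assume (A1), (A2) and $m\ge J$. Then*

$$p^{-1}\mathbb E\|\hat A_J-A\|_F^2\le C\Big(\mathcal R_{\rm obs}+\frac{\log^3(pm)}{\sqrt m}\Big).$$

*An estimator of $B$ with the same bound can be computed in polynomial time. It can be made acyclic in polynomial time at the cost of a further factor $O(\log p\log\log p)$.*

## 4 Conclusions

In a well-conditioned Gaussian causal model, the whole dependence of the sample size on the dimension can be borne by observational data. The remaining causal information is supplied by a bounded number of data points with random targets, or by a bounded number of replicates per single-vertex target. This makes precise, for dense and unfaithful models of any dimension, the idea that shared parameters allow estimation from one data point per intervention.

Two questions remain. We do not know whether the exact rate (1) can be attained in polynomial time, since Theorem 5 loses logarithmic factors and a square root in the interventional term. We also do not know the optimal dependence on $\kappa$.

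## 5 Derivations and proofs

### 5.1 A fixed-point equation for the causal effects

Put $\Lambda=I-B$ and $L=\operatorname{diag}(\sigma)^{-1}\Lambda$, so that $L^{\mathsf T}L=\Sigma^{-1}$. For $S\in\mathcal S$ let $W(S)=I-\kappa^{-1}S^{-1}$. Then

$$\|W(S)\|\le\rho:=1-\kappa^{-2}.$$

Entrywise multiplication by $M_\pi$ does not increase the Frobenius norm.

**Lemma 6.** *Every $\theta\in\Theta$ satisfies $1/\kappa\le\sigma_j^2\le\kappa$, $\|A\|\le\kappa$ and $\|\Lambda\|\le\kappa$. Moreover:*

(i) *$A_\pi(S)=I+M_\pi\circ\big(W(S)A_\pi(S)\big)$ for $S\in\mathcal S$.*

(ii) *$\|A_\pi(S)-A_\pi(S')\|_F\le\kappa^4\|S-S'\|_F$ for $S,S'\in\mathcal S$.*

(iii) *For $\theta,\theta'\in\Theta$, the norms $\|A-A'\|_F$ and $\|B-B'\|_F$ agree up to a factor $\kappa^2$, and*
$$\|L-L'\|_F\le C\big(\|A-A'\|_F+\|\Sigma-\Sigma'\|_F\big).$$

**Proof.** As a conditional variance of $X_j$, $\sigma_j^2$ lies between $1/(\Sigma^{-1})_{jj}$ and $\Sigma_{jj}$. The bounds on $A$ and $\Lambda$ follow because $L$ and $L^{-1}$ have norm at most $\sqrt\kappa$. We also have

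$$\Sigma^{-1}A=\Lambda^{\mathsf T}\operatorname{diag}(\sigma^{-2}).\tag{4}$$

(i) If the model respects $\pi$, the $(j,k)$ entry of (4) vanishes whenever $k$ precedes $j$. Hence $M_\pi\circ(\Sigma^{-1}A)=0$. Since $M_\pi\circ A=A-I$, the claim follows.

(ii) We have $\|W(S)-W(S')\|_F\le\kappa\|S-S'\|_F$. Subtracting the two fixed-point equations gives

$$\|A_\pi(S)-A_\pi(S')\|_F\le\rho\,\|A_\pi(S)-A_\pi(S')\|_F+\kappa^2\|S-S'\|_F .$$

(iii) The first claim follows from $B-B'=\Lambda'(A-A')\Lambda$. By (4), $\sigma_j^{-2}=(\Sigma^{-1}A)_{jj}$. The vectors $(\sigma_j^{-1})_j$ and $(\sigma_j'^{-1})_j$ are therefore at distance at most $C(\|A-A'\|_F+\|\Sigma-\Sigma'\|_F)$, which gives the second claim. $\square$

### 5.2 Proof of Theorem 1

We first treat a linear version of the problem. An *$\eta$-net* of a set is a subset that comes within Frobenius distance $\eta$ of each of its points.

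**Lemma 7.** *Let $Y$ be any $p\times p$ matrix and $0<\eta\le r$. Every subset of $\{M_\pi\circ Y\}_\pi$ of diameter at most $r$ has an $\eta$-net with at most $(13r/\eta)^{4p}$ elements.*

**Proof.** Take a maximal $\eta$-separated subset, represented by $N$ orderings. We may assume $N\ge2$. Give the pair $\{j,k\}$ the weight $w_{jk}=(Y_{jk}^2+Y_{kj}^2)/\eta^2$. For any two of the $N$ orderings, the pairs on which they disagree have total weight between $1$ and $R:=r^2/\eta^2$.

Put $t=\log(2N^2)$. Form a random graph by including each pair independently with probability $1-e^{-tw_{jk}}\le tw_{jk}$. Each ordering orients this graph acyclically. Two given orderings induce the same orientation with probability at most $e^{-t}$. So all $N$ orientations are distinct with probability at least $3/4$.

Fix one of the orderings, $\pi_0$. For each of the others, the expected number of edges oriented differently from $\pi_0$ is at most $tR$. By Markov's inequality, the average of these numbers over the $N$ orderings is at most $2tR$ with probability at least $1/2$. Hence there is a graph on which all $N$ orientations are distinct and at least $N/2$ of them differ from that of $\pi_0$ in at most $4tR$ edges.

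An acyclic orientation is determined by its vector of in-degrees. Indeed, if two orientations have equal in-degrees, the edges on which they differ form a directed graph with equal in- and out-degree at every vertex. Such a graph contains a cycle unless it has no edges. Reversing one edge changes the in-degree vector by $2$ in $\ell_1$-norm. For every $\lambda>0$ we conclude that

$$\frac N2\le\#\{z\in\mathbb Z^p:\|z\|_1\le8tR\}\le e^{8\lambda tR}\Big(\sum_{z\in\mathbb Z}e^{-\lambda|z|}\Big)^p\le e^{8\lambda tR}(1+2/\lambda)^p .$$

With $\lambda=1/(32R)$ this gives $N/2\le(2N^2)^{1/4}(65R)^p$. Thus $N\le2^{5/2}(65R)^{2p}\le(169R)^{2p}$. $\square$

**Proof of Theorem 1.** Write $A_\pi=A_\pi(S)$ and $W=W(S)$. We show that a set $\mathcal B\subseteq\mathcal A(S)$ of diameter at most $r$ splits into $e^{Cp}$ parts of diameter at most $r/2$.

Fix $A_{\pi_0}\in\mathcal B$. For $A_\pi\in\mathcal B$ put $\Delta_\pi=A_\pi-A_{\pi_0}$. Lemma 6(i) gives

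$$\Delta_\pi=\Gamma_\pi+M_\pi\circ(W\Delta_\pi),\qquad\Gamma_\pi=(M_\pi-M_{\pi_0})\circ(WA_{\pi_0}).\tag{5}$$

In particular $\|\Gamma_\pi\|_F\le2r$. Let $\eta=r/(16\kappa^2)$. By Lemma 7, the set of these $\Gamma_\pi$ has an $\eta$-net $\mathcal G$ with at most $(832\kappa^2)^{4p}$ elements. For every matrix $D$ with $\|D\|_F\le4r$, the set $\{M_\pi\circ(WD)\}_\pi$ has diameter at most $4r$. It therefore has an $\eta$-net $\mathcal F(D)$ obeying the same size bound.

Define $\mathcal D_0=\{0\}$ and

$$\mathcal D_{i+1}=\{\Gamma+F:\ \Gamma\in\mathcal G,\ F\in\mathcal F(D)\text{ for some }D\in\mathcal D_i\text{ with }\|D\|_F\le4r\}.$$

We claim that each $\Delta_\pi$ is within $\rho^ir+r/8$ of $\mathcal D_i$. This holds for $i=0$. If $D\in\mathcal D_i$ is such an approximation, then $\|D\|_F\le4r$. By (5), the distance from $\Delta_\pi$ to $\mathcal D_{i+1}$ is at most

$$2\eta+\rho(\rho^ir+r/8)=\rho^{i+1}r+r/8 .$$

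For $i=\lceil3\kappa^2\rceil$ we have $\rho^i<1/8$. So $\mathcal B$ is covered by at most $(832\kappa^2)^{8pi}=e^{Cp}$ balls of radius $r/4$, as required.

Apply this splitting $\lceil\log_2(2R)\rceil$ times to the part of $\mathcal A(S)$ in a ball of radius $R\delta$. The resulting pieces have diameter at most $\delta$, so each contains at most one point of a $\delta$-separated set. $\square$

We use Theorem 1 in the following form. For any matrix $A$ and any $a>0$, splitting into shells gives

$$\sum_{A'\in\mathcal N_\delta}e^{-ap\|A'-A\|_F^2/\delta^2}\le\sum_{k\ge1}\big[(2k)^Ce^{-a(k-1)^2}\big]^p\le e^{C_ap},\tag{6}$$

where $C_a$ depends only on $a$ and $\kappa$.

### 5.3 The interventional distributions

A particular intervened system can have a very large covariance matrix even under (A1). The next lemma shows that moments remain bounded on average over the target. Let $(T,X)$ be one interventional data point from (A2). Put $\xi_j=1\{j\in T\}$, $Z_j=\xi_jX_j$ and $A_q=(I-(1-q)B)^{-1}$.

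**Lemma 8.** *For $\theta\in\Theta$ we have $\|A_q\|\le2\kappa$ and*

$$\mathbb E[XZ^{\mathsf T}]=qA_q,\qquad A=\big((1-q)I+qA\big)A_q .$$

*Moreover, $\|a^{\mathsf T}X\|_{L^4}\le C|a|$ for all $a\in\mathbb R^p$.*

**Proof.** Since $BA=A-I$, we have $I-(1-q)B=(I+q(A-I))\Lambda$. All these matrices commute, and $\|q(A-I)\|\le2\kappa q\le1/2$. This proves the identity for $A$, together with $\|A_q\|\le2\kappa$ and $\|BA_q\|\le4\kappa$.

Let $U_1,\dots,U_p$ be the independent standard normal intervention values. The structural equations can be written as

$$X=A_q\zeta,\qquad\zeta_j=\xi_jU_j+(1-\xi_j)\varepsilon_j+(q-\xi_j)(BX)_j .$$

In a topological order, the $\zeta_j$ are martingale differences for the filtration generated by the triples $(\xi_j,U_j,\varepsilon_j)$. Since $Z_k=\xi_kU_k$, it follows that $\mathbb E[\zeta_jZ_k]=q\,1\{j=k\}$. Hence $\mathbb E[XZ^{\mathsf T}]=qA_q$.

For martingale differences $d_j$, the inequality of Burkholder (1988) states that $\|\sum d_j\|_{L^4}\le3\|(\sum d_j^2)^{1/2}\|_{L^4}$. Put $z=\max_j\|\zeta_j\|_{L^4}$, which is finite. Then Minkowski's inequality gives $\|a^{\mathsf T}\zeta\|_{L^4}\le3|a|z$, and so $\|(BX)_j\|_{L^4}\le12\kappa z$. The variable $\xi_j$ is independent of $(BX)_j$, and $\mathbb E(q-\xi_j)^4\le q$. Therefore

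$$z\le2\sqrt\kappa+12\kappa q^{1/4}z\le2\sqrt\kappa+z/2 .$$

Thus $z\le4\sqrt\kappa$, which proves the last claim. $\square$

Let $P_\theta$ be the joint law of the $m$ interventional data points, including their targets.

**Lemma 9.** *For all $\theta,\theta'\in\Theta$:*

(i) $\mathrm{KL}(P_\theta\,\|\,P_{\theta'})\le Cm\big(\|A-A'\|_F^2+\|\Sigma-\Sigma'\|_F^2\big)$.

(ii) $\mathbb E_\theta\exp\{\tfrac12(\ell(\theta')-\ell(\theta))\}\le C\exp\{-cm\|A-A'\|_F^2\}$.

**Proof.** Let $L_T$ be $L$ with row $j$ replaced by $e_j^{\mathsf T}$ for each $j\in T$. Given $T$, the vector $L_TX$ is standard normal.

(i) Put $Q=L'_TL_T^{-1}$. For one data point and given $T$, the sum of the two Kullback–Leibler divergences is

$$\tfrac12\big(\|Q\|_F^2+\|Q^{-1}\|_F^2\big)-p=\tfrac12\|Q-Q^{-\mathsf T}\|_F^2\le\|Q-I\|_F^2+\|Q^{-1}-I\|_F^2 .$$

Furthermore,

$$\|Q-I\|_F^2=\mathbb E_\theta\big[|(L'_T-L_T)X|^2\,\big|\,T\big]\le\mathbb E_\theta\big[|(L'-L)X|^2\,\big|\,T\big].$$

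By Lemma 8, the average over $T$ is at most $C\|L-L'\|_F^2$. The term with $Q^{-1}$ is bounded in the same way under $\theta'$. Now apply Lemma 6(iii) and sum over the data points.

(ii) Let $l_j^{\mathsf T}$ be row $j$ of $L$, and put $H_j=l_jl_j^{\mathsf T}-l'_jl_j'^{\mathsf T}$. The precision matrices $K=L_T^{\mathsf T}L_T$ and $K'=L_T'^{\mathsf T}L'_T$ have norm at most $\kappa+1\le2\kappa$, and

$$K-K'=\sum_j(1-\xi_j)H_j .$$

Put $\bar K=(K+K')/2$ and $D=\bar K^{-1/2}(K-K')\bar K^{-1/2}/2$. The two conditional Gaussian densities $f,f'$ satisfy

$$\int\sqrt{ff'}=\det(I-D^2)^{1/4}\le e^{-\|D\|_F^2/4}\le e^{-\|K-K'\|_F^2/(64\kappa^2)} .$$

The left side of (ii) is therefore at most $\mathbb E\exp\{-F^2/(64\kappa^2)\}$, where

$$F^2=\sum_{t=1}^m\Big\|\sum_j(1-\xi^{(t)}_j)H_j\Big\|_F^2 .$$

The function $F$ is convex in the $mp$ indicators. It is also $2\kappa$-Lipschitz, because $\sum_ja_jH_j=L^{\mathsf T}\operatorname{diag}(a)L-L'^{\mathsf T}\operatorname{diag}(a)L'$.

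Talagrand's inequality (Ledoux, 2001, Corollary 4.10) states that a convex $1$-Lipschitz function of independent $[0,1]$-valued variables deviates from its median by at least $x$ with probability at most $4e^{-x^2/4}$. Let $\bar F$ be a median of $F$. Then $\mathbb E(F-\bar F)^2\le64\kappa^2$, so $\bar F^2\ge\frac12\mathbb EF^2-64\kappa^2$. Splitting according to whether $F\ge\bar F/2$ gives

$$\mathbb Ee^{-F^2/(64\kappa^2)}\le5e^{-\bar F^2/(256\kappa^2)}\le Ce^{-c\,\mathbb EF^2}.$$

By independence of the indicators, $\mathbb EF^2\ge mq(1-q)\sum_j\|H_j\|_F^2$. Row $j$ of $H_j$ is

$$g_j=\sigma_j^{-2}\Lambda_{j\cdot}-\sigma_j'^{-2}\Lambda'_{j\cdot},$$

and its $j$th entry is $g_{jj}=\sigma_j^{-2}-\sigma_j'^{-2}$. Hence $\Lambda_{j\cdot}-\Lambda'_{j\cdot}=\sigma_j^2(g_j-g_{jj}\Lambda'_{j\cdot})$, which has length at most $\kappa(1+\kappa)\|H_j\|_F$. It follows that $\sum_j\|H_j\|_F^2\ge c\|B-B'\|_F^2$. Lemma 6(iii) completes the proof. $\square$

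### 5.4 Proofs of Theorems 2 and 4

We condition on the observational data, so that $\mathcal N_\delta$ is fixed. Let $\pi_0$ be a topological order of the true DAG, so that $A=A_{\pi_0}(\Sigma)$. By maximality of $\mathcal N_\delta$ and Lemma 6(ii), some $\tilde\theta\in\mathcal N_\delta$ satisfies

$$\|\tilde A-A\|_F\le\delta+\kappa^4\|\hat\Sigma-\Sigma\|_F .\tag{7}$$

**Proof of Theorem 2.** Let $c_0$ be the constant in the exponent of Lemma 9(ii). Jensen's inequality, that lemma and (6) with $m=p/\delta^2$ give

$$\mathbb E\Big[\frac{c_0m}2\|\hat A-A\|_F^2+\frac{\ell(\hat\theta)-\ell(\theta)}2\Big]\le\log\sum_{A'\in\mathcal N_\delta}Ce^{-c_0m\|A'-A\|_F^2/2}\le Cp .\tag{8}$$

Since $\ell(\hat\theta)\ge\ell(\tilde\theta)$, Lemma 9(i) and (7) give

$$\mathbb E[\ell(\theta)-\ell(\hat\theta)]\le\mathrm{KL}(P_\theta\,\|\,P_{\tilde\theta})\le C\big(p+m\|\hat\Sigma-\Sigma\|_F^2\big).$$

Combine the two bounds, divide by $mp$ and average over the observational data. The bound for $\hat B$ follows from Lemma 6(iii).

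For Remark 1, take $\tilde\theta=\theta_{\pi_0}(\hat\Sigma)$ and bound the sum in (8) by $C\,p!$. $\square$

**Proof of Theorem 4.** If $X$ is observational, then $X+Ae_k(\mu-X_k)$ solves the equations under $\operatorname{do}(X_k=\mu)$. Its covariance matrix has norm at most $(1+\kappa)^2\kappa\le4\kappa^3$. So $N=G-A$ is a centred Gaussian matrix with independent columns, and

$$\operatorname{Var}\langle N,\Delta\rangle\le v\|\Delta\|_F^2\quad\text{for every }\Delta,\qquad v=4\kappa^3/(s\mu^2).$$

The inequality $\|\hat A-G\|_F\le\|\tilde A-G\|_F$, followed by Jensen's inequality and the Gaussian moment generating function, gives

$$\begin{aligned}\tfrac12\mathbb E\|\hat A-A\|_F^2&\le\|\tilde A-A\|_F^2+\mathbb E\max_{A'\in\mathcal N_\delta}\big\{2\langle N,A'-A\rangle-\tfrac12\|A'-A\|_F^2\big\}\\&\le\|\tilde A-A\|_F^2+8v\log\sum_{A'\in\mathcal N_\delta}e^{-\|A'-A\|_F^2/(32v)} .\end{aligned}$$

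Since $v=4\kappa^3\delta^2/p$, the last term is at most $C\delta^2$ by (6). Now use (7) and average over the observational data. $\square$

### 5.5 Proof of Theorem 3

**Upper bound.** The estimator $I$ has bounded loss. If $n\ge m$, use Theorem 2 and (2).

If $n<m$, let $G=(qm)^{-1}\sum_tX^{(t)}Z^{(t)\mathsf T}$. By Lemma 8, $\mathbb E\|G-A_q\|_F^2\le Cp^2/m$. Clipping the singular values of $G$ at $2\kappa$ does not increase this error. Lemma 8 also gives $A=\phi(A_q)$, where $\phi(H)=(1-q)H(I-qH)^{-1}$. The identity

$$\phi(H)-\phi(H')=(1-q)(I-qH)^{-1}(H-H')(I-qH')^{-1}$$

shows that $\phi$ is $4$-Lipschitz in Frobenius norm on $\{\|H\|\le2\kappa\}$. Applying $\phi$ to the clipped matrix yields risk at most $Cp/m\le2Cp/(n+m)$.

**Lower bound.** We use the lemmas of Assouad and Fano (Tsybakov, 2009, Chapter 2). The design does not depend on the unknown model, so the chain rule lets us add up the conditional divergences of the data points. Put $k=\lfloor p/2\rfloor$.

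*The term $1/m$.* Form $k$ independent pairs of variables with unit variances and correlation $a=\min\{1/2,1-1/\kappa\}/\sqrt m$. Orient the edge in each pair in either direction. These $2^k$ models have the same covariance matrix, which lies in $\mathcal S$.

Reversing one pair changes two entries of $A$ by $a$ each. It changes the law of a data point only if exactly one member of the pair is set, say to $u$. The other member then has law $\mathcal N(au,1-a^2)$ in one model and $\mathcal N(0,1)$ in the other. The divergence in either direction is at most $a^2(1+u^2)$. The total divergence between neighbouring models is thus at most $2ma^2\le1/2$. Assouad's lemma gives risk at least $cka^2/p\ge c/m$.

*The term $p/(n+m)$.* If $k<6$, this term is at most $11/m$, so assume $k\ge6$. Let all error variances be $1$. Let the only edges lead from one group of $k$ vertices to another, with weights $a\Xi$ for some $\Xi\in\{\pm1\}^{k\times k}$. Then $A=I+B$.

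For an absolute constant $C_0$, at least half of all sign matrices satisfy $\|\Xi\|\le C_0\sqrt k$ (Vershynin, 2018, Theorem 4.4.5). By Hoeffding's inequality, a Hamming ball of radius $k^2/4$ contains at most a fraction $e^{-k^2/8}$ of all sign matrices. A greedy choice therefore gives at least $\frac12e^{k^2/8}\ge e^{k^2/10}$ matrices that satisfy the norm bound and have pairwise Hamming distances above $k^2/4$. The corresponding matrices $A$ are $ak$-separated.

Take $a^2=c_1/\max\{p,n+m\}$. For small $c_1$, all these models lie in $\Theta$. Let $x$ be the vector of values in the first group, so that $\mathbb E|x|^2\le k$. Each data point contributes at most $\frac12\mathbb E|a\Xi x|^2\le\frac12C_0^2a^2k^2$ to the divergence from the model with $B=0$. The total is at most $\frac12C_0^2c_1k^2$. For small $c_1$, Fano's lemma gives risk at least

$$ca^2k^2/p\ge c\min\{1,p/(n+m)\}.\qquad\square$$

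**Proof of the claim in Example 1.** The eigenvalues of $\Sigma^{-1}$ lie in $[1-a,1+a]$, so $\Sigma\in\mathcal S$. By (4), entry $j\ne1$ of the first column of $A_\pi(\Sigma)$ is $-a/\sqrt{p-1}$ if $j$ follows vertex $1$, and $0$ otherwise. The same greedy argument gives $e^{(p-1)/8}$ orderings whose first columns are more than $a/2$ apart.

Lemma 6(ii) with $S'=I$ gives $\|A_\pi(\Sigma)-I\|_F\le C$. By Lemma 9(i), all divergences between these models are at most $Cm$. Fano's lemma proves the claim. $\square$

### 5.6 Proof of Theorem 5

**Properties of $\mathcal M$.** Write the positions in an ordering $\pi$ as binary strings of length $h$. Index coordinates by binary words $w$ of length less than $h$. Let $u_j$ be the indicator of the words $w$ for which the position of $j$ begins with $w1$. Let $v_k$ be the indicator of those for which the position of $k$ begins with $w0$. Each vector has at most $h$ ones, and $\langle u_j,v_k\rangle=(M_\pi)_{jk}$. Thus $M_\pi\in\mathcal M$.

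For $M\in\mathcal M$, the Cauchy–Schwarz inequality applied to the factorization gives

$$\|M\|_*\le ph,\qquad\|M\circ Y\|\le h\|Y\|,\tag{9}$$

where $\|\cdot\|_*$ is the nuclear norm.

**The noise in one iteration.** Condition on $\hat\Sigma$ and on all earlier batches. Then $Y$ and $P=(1-q)I+q\hat A_i$ are fixed, and both have norm at most $\kappa$. Put $\bar G=\mathbb EG$ and

$$\nu=\sup_{M\in\mathcal M}|\langle M\circ Y,G-\bar G\rangle| .$$

We show that

$$\mathbb E\nu\le Cp\log^{5/2}(pb)/\sqrt b .\tag{10}$$

For one data point let $V=PX$, so that $qG$ is an average of $b$ independent copies of $VZ^{\mathsf T}$. Lemma 8 gives $\|V_j\|_{L^4}\le C$. Split $V=V'+V''$, where $V'_j=V_j1\{|V_j|\le\sqrt b\}$.

We have $\mathbb E|V''|^2\le Cp/b$ and $\mathbb E|Z|^2\le p$. By (9),

$$\mathbb E\sup_{M\in\mathcal M}|V''^{\mathsf T}(M\circ Y)Z|\le h\kappa\,\mathbb E\big[|V''||Z|\big]\le Chp/\sqrt b .$$

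So $V''$ contributes at most $Chp/\sqrt b$ to $\mathbb E\nu$.

For the other part, $\langle M\circ Y,V'Z^{\mathsf T}\rangle=\langle M,H\rangle$ with $H=\operatorname{diag}(V')\,Y\operatorname{diag}(Z)$. By (9), its contribution is at most

$$\frac{ph}{qb}\,\mathbb E\Big\|\sum_t(H_t-\mathbb EH_t)\Big\| .$$

Theorem I of Tropp (2015) states that independent centred $p\times p$ matrices $D_t$ satisfy

$$\mathbb E\Big\|\sum_tD_t\Big\|\le C\sqrt{v\log p}+C\log p\,\big(\mathbb E\max_t\|D_t\|^2\big)^{1/2},$$

with an absolute constant $C$, where $v$ is the larger of $\|\sum_t\mathbb ED_tD_t^{\mathsf T}\|$ and $\|\sum_t\mathbb ED_t^{\mathsf T}D_t\|$. We take $D_t=H_t-\mathbb EH_t$ and use three estimates.

- We have $HH^{\mathsf T}\preceq\kappa^2(\max_kZ_k^2)\operatorname{diag}(V_j^2)$. The Cauchy–Schwarz inequality gives $\|\mathbb EHH^{\mathsf T}\|\le C\log p$.
- Given $T$, the $Z_k$ are independent centred Gaussian variables with variance at most $1$. For a unit vector $y$ it follows that
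$$\mathbb E|Hy|^2\le\sum_j\|V_j\|_{L^4}^2\Big\|\sum_kY_{jk}y_kZ_k\Big\|_{L^4}^2\le C\sum_{j,k}Y_{jk}^2y_k^2\le C .$$
- We have $\|H\|\le\kappa\sqrt b\max_k|Z_k|$, so $\mathbb E\max_t\|D_t\|^2\le Cb\log(pb)$.

Centring only decreases the two second-moment matrices, so $v\le Cb\log p$. Hence $\mathbb E\|\sum_tD_t\|\le C\sqrt b\log^{3/2}(pb)$, which proves (10).

**Contraction.** Put $d_i=\|\hat A_i-A\|_F$, and let $\pi_0$ be a topological order of the true DAG. By Lemma 8, $\bar G=PA_q$ and $\bar G-A=q(\hat A_i-A)A_q$. Thus

$$\|\bar G-A\|_F\le2\kappa q\,d_i .$$

By Lemma 6(i), $I+M_{\pi_0}\circ Y-A=M_{\pi_0}\circ\big(W(\hat\Sigma)\hat A_i-W(\Sigma)A\big)$. Hence

$$\|I+M_{\pi_0}\circ Y-A\|_F\le\rho\,d_i+\kappa^2\|\hat\Sigma-\Sigma\|_F .$$

Since $M_{\pi_0}$ is feasible in step 2, expanding the squares gives

$$\|I+\hat M\circ Y-\bar G\|_F^2\le\|I+M_{\pi_0}\circ Y-\bar G\|_F^2+4\nu+p/m .$$

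Step 3 is a Frobenius projection onto a convex set containing $A$, so it does not increase the error. Combining these facts,

$$d_{i+1}\le(\rho+4\kappa q)\,d_i+\kappa^2\|\hat\Sigma-\Sigma\|_F+(4\nu+p/m)^{1/2}.$$

By (A2), $\rho+4\kappa q\le1-1/(2\kappa^2)$, and the $J$th power of this number is at most $m^{-1/2}$. Also $d_0\le2\kappa\sqrt p$. Take $L^2$-norms, iterate, and use (10) to obtain

$$p^{-1}\mathbb Ed_J^2\le C\Big(\mathcal R_{\rm obs}+\frac1m+\frac{\log^{5/2}(pb)}{\sqrt b}\Big).$$

Since $m\ge b\ge m/(2J)$, this is the asserted bound.

**Edge weights.** Put $\hat\Gamma=\hat\Sigma^{-1}\hat A_J$, and let $\hat\gamma_j$ be $\hat\Gamma_{jj}$ clipped to $[1/\kappa,\kappa]$. Define $\hat B_{jk}=-\hat\Gamma_{kj}/\hat\gamma_j$ for $j\ne k$, and $\hat B_{jj}=0$. By (4), the same formula applied to $\Sigma^{-1}A$ returns $B$. The columns of $\Sigma^{-1}A$ have bounded length, so

$$\|\hat B-B\|_F\le C\|\hat\Gamma-\Sigma^{-1}A\|_F\le C\big(d_J+\|\hat\Sigma-\Sigma\|_F\big).$$

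Finally, give the edge $k\to j$ the weight $\hat B_{jk}^2$. Deleting the edges that contradict $\pi_0$ leaves an acyclic graph, and these edges have total weight at most $\|\hat B-B\|_F^2$. Even et al. (1998) give a polynomial-time algorithm that finds a feedback edge set whose weight is within a factor $O(\log p\log\log p)$ of the minimum. Setting the corresponding entries of $\hat B$ to zero gives the acyclic estimator. $\square$
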